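\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\MI}{\mathcal{I}}
\newcommand{\MP}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Fl}{\mathscr{F}\!\ell}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\conv}{Conv}
\DeclareMathOperator{\init}{in}
\DeclareMathOperator{\Proj}{Proj}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{setup}{Setup}

\title{Toric degenerations of partial flag varieties\\ and mutations of matching field polytopes by counting tableaux}
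\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.}
Clarke, Mohammadi and Zaffalon attach a matching field to each permutation. Their main theorem says that, if the permutation avoids $4123$, $3124$, $1423$ and $1324$, then this matching field gives a toric degeneration of every partial flag variety, with a polytope that is mutation equivalent to the Gelfand-Tsetlin polytope. We give a short proof of both assertions. One operation, exchanging the top entries of two columns of a tableau, yields an injection between two sets of monomials. A dimension bound forces it to be a bijection, and this produces the degeneration and the mutation together. The proof needs neither Ehrhart theory nor normality. We also show that matching field polytopes need not be normal, and prove the geometric form of the general mutation criterion without that property.

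{\hypersetup{linkcolor=black}\setcounter{tocdepth}{2}\tableofcontents}

\section{Introduction}

\noindent{\bf Background and motivation.}
For $K\subseteq[n]=\{1,\dots,n\}$, let $\Fl(K;n)$ be the variety of flags in $\CC^n$ with one subspace of each dimension $k\in K$. Its Pl\"ucker coordinates are minors of a generic matrix. A \emph{matching field}, in the sense of Sturmfels and Zelevinsky \cite{SZ}, selects one term from each minor. The selected terms parametrize a toric variety, and one asks whether this variety is a Gr\"obner degeneration of $\Fl(K;n)$. For the diagonal terms it is, and the associated polytope is the Gelfand-Tsetlin polytope \cite[Chapter~14]{MS}.

\medskip

Two methods have been used to go beyond the diagonal case. The first studies generators or Gr\"obner bases of the toric ideal, and has been applied to block diagonal matching fields \cite{MoSh,CM,HO}. The second, due to Clarke, Higashitani and Mohammadi \cite{CHM}, joins the polytope of the matching field to the Gelfand-Tsetlin polytope by \emph{combinatorial mutations} \cite{ACGK}. Clarke, Mohammadi and Zaffalon \cite{CMZ} extended the second method to partial flag varieties and to a family of matching fields $B^\sigma$, $\sigma\in S_n$, in which $w_0=(n,n-1,\dots,1)$ gives the diagonal one. Kowaki \cite{Kow} later described such mutations for $\Gr(3,n)$ through tropical line arrangements.

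\medskip

\noindent{\bf Our contribution.}
We give a simpler proof of the main theorem of \cite{CMZ}.

\begin{thm}[{\cite[Theorem~2]{CMZ}}]\label{thm:main}
Let $n\ge1$ and $K\subseteq[n]$, and let $\sigma\in S_n$ avoid the patterns $4123$, $3124$, $1423$ and $1324$. Then the matching field polytope $\MP^K_{\sigma}$ of $B^\sigma$ is combinatorial mutation equivalent to the Gelfand-Tsetlin polytope $\MP^K_{w_0}$. Moreover, $B^\sigma$ gives rise to a toric degeneration of $\Fl(K;n)$: the initial ideal of the Pl\"ucker ideal is the toric ideal of $B^\sigma$.
\end{thm}

The proof in \cite{CMZ} begins with the polytopes. To show that a tropical map carries the polytope of $\sigma$ onto that of a neighbouring permutation $\tau$, it establishes an exchange property for each of the two permutations, in eleven cases altogether, and splits the halves of both polytopes into Minkowski sums. The degeneration is then deduced from the invariance of the Ehrhart polynomial and a normality statement.

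We begin with the degeneration and obtain the mutation from it. Let $C_\sigma(d)$ be the set of exponents of degree $d$ products of the terms selected by $B^\sigma$, and let $h$ be the Hilbert function of $\Fl(K;n)$. One always has $|C_\sigma(d)|\le h(d)$, and equality for all $d$ means that $B^\sigma$ gives a toric degeneration. If $\tau$ is one step closer to $w_0$, we show that a tropical map sends $C_\tau(d)$ into $C_\sigma(d)$. By induction,
\[
h(d)=|C_\tau(d)|\le |C_\sigma(d)|\le h(d).
\]
So $B^\sigma$ gives a toric degeneration and the map is onto, which makes it a mutation. The exchange property is thus needed for $\tau$ only, and for $\tau$ it is a single rule. Apart from basic facts on initial ideals, the only result we quote is that standard monomials span the Pl\"ucker algebra.

Several ingredients come from earlier work. The induction along adjacent transpositions, the tropical map, and the idea of cancelling two columns on opposite sides of a hyperplane are taken from \cite{CHM,CMZ}. The Hilbert function test is standard in SAGBI theory \cite{CHV,Stu}, and it is combined with tableau counts in degree two in \cite{CM}. What is new here is the one-sided exchange rule and the use of the dimension bound to supply surjectivity and convexity.

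\medskip

There is a further reason to avoid normality. It is asserted for all coherent matching fields in \cite[Proposition~3]{CMZ}, but Example~\ref{ex:nonnormal} shows that it can fail. That assertion is also used for the general criterion \cite[Theorem~1]{CMZ}. Although our proof of Theorem~\ref{thm:main} does not need the criterion, we prove it in the following geometric form.

\begin{thm}\label{thm:criterion}
Let $\Lambda$ be a coherent matching field for $\Fl(K;n)$ whose polytope $\MP_\Lambda^K$ is combinatorial mutation equivalent to the Gelfand-Tsetlin polytope. Then a term order inducing $\Lambda$ gives a flat degeneration of $\Fl(K;n)$ to the normal projective toric variety of $\MP^K_\Lambda$.
\end{thm}

For arbitrary $\Lambda$, we do not claim the equality of ideals that \cite{CMZ} derives from normality. For the matching fields in Theorem~\ref{thm:main}, we do prove that equality.

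\medskip

\noindent{\bf Structure of the paper.}
Section~\ref{sec:degen} contains the definitions and the counting test. In Section~\ref{sec:mut}, we construct the injection and prove Theorem~\ref{thm:main}. See Proposition~\ref{prop:injection}. Section~\ref{sec:general}, on which that proof does not depend, contains the proof of Theorem~\ref{thm:criterion} and the non-normal example.

\section{Toric degenerations from tableaux}\label{sec:degen}

In this section, we describe matching fields by their tableaux and reduce the existence of a toric degeneration to a count. The subspace of dimension $n$ carries no information, so we take $K\subseteq[n-1]$. We assume $K\neq\varnothing$ and $n\ge3$, since otherwise the variety is a point or a projective line and there is only one matching field. We fix $K$ and drop it from the notation for polytopes. We write $\NN=\ZZ_{\ge0}$ and $\one=(1,\dots,1)\in\NN^K$, and let $e_{i,j}$ be the standard basis of $\ZZ^{(n-1)\times n}$.

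\subsection{Matching fields and their polytopes}

\begin{definition}
A \emph{matching field} $\Lambda$ chooses an ordering $c=(c_1,\dots,c_k)$ of each $k$-subset of $[n]$, for each $k\in K$. We call the chosen orderings \emph{$\Lambda$-columns} and put $v(c)=\sum_i e_{i,c_i}$. The matching field is \emph{coherent}, induced by a real matrix $M$, if each $\Lambda$-column is the unique ordering of its entries that minimizes the weight $\sum_i M_{i,c_i}$.

A \emph{$\Lambda$-tableau} of \emph{degree} $d\in\NN^K$ is a multiset of $\Lambda$-columns, $d_k$ of which have length $k$. Its \emph{content} is the sum of the vectors $v(c)$ over its columns. We write $C_\Lambda(d)$ for the set of contents of $\Lambda$-tableaux of degree $d$.
\end{definition}

The \emph{matching field polytope} $\MP_\Lambda$ consists of the sums $\sum_c t_c\,v(c)$ over all $\Lambda$-columns, where $t_c\ge0$ and the coefficients of the columns of each length add up to $1$. Rational choices of $(t_c)$ are dense among all choices. Clearing denominators gives
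\begin{equation}\label{eq:closure}
\MP_\Lambda=\overline{\bigcup_{m\ge1}\tfrac1m\,C_\Lambda(m\one)}.
\end{equation}

\begin{definition}\label{def:Bsigma}
For $\sigma\in S_n$, let $u^\sigma$ be the word $\sigma^{-1}(n)\,\sigma^{-1}(n-1)\cdots\sigma^{-1}(1)$. Thus $a$ precedes $b$ in $u^\sigma$ exactly when $\sigma(a)>\sigma(b)$. The columns of the matching field $B^\sigma$ are the sequences $(c_1,\dots,c_k)$, $k\in K$, such that
\[
c_1\text{ precedes }c_2\text{ in }u^\sigma
\qquad\text{and}\qquad
\max(c_1,c_2)<c_3<\dots<c_k.
\]
Conditions on absent entries are omitted. We abbreviate $B^\sigma$ to $\sigma$ in the terms and symbols above.
\end{definition}

This is the matching field $B^\sigma$ of \cite{CMZ}. It is induced by the matrix with $M_{1,j}=0$, $M_{2,j}=\sigma(j)$ and $M_{i,j}=(n+1)^{i-2}(n+1-j)$ for $i\ge3$. Indeed, the digits of the weight of an ordering in base $n+1$ are $n+1-c_k,\dots,n+1-c_3,\sigma(c_2)$, and we minimize them from left to right. Since $u^{w_0}=12\cdots n$, the $w_0$-columns are the increasing sequences. As in \cite{CMZ}, the \emph{Gelfand-Tsetlin polytope} is $\MP_{w_0}$.

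\subsection{A counting test}

Let $X=(x_{i,j})$ be an $(n-1)\times n$ matrix of variables. For $I\subseteq[n]$ with $|I|\in K$, let $X_I$ be its submatrix with rows $1,\dots,|I|$ and columns $I$. The \emph{Pl\"ucker ideal} $\MI$ is the kernel of
\[
\phi:\CC[p_I]\to\CC[x_{i,j}],\qquad p_I\mapsto\det X_I .
\]
Let $\Lambda$ be induced by $M$, and give $x_{i,j}$ the weight $M_{i,j}$. The term of least weight in $\det X_I$ is $\pm x^{v(c)}$, where $c$ is the $\Lambda$-column with entries $I$. Let $\omega_I$ be its weight, let $\phi_\Lambda$ be the ring map sending $p_I$ to this term, and let $\MI_\Lambda=\ker\phi_\Lambda$ be the associated toric ideal. We say that $\Lambda$ \emph{gives rise to a toric degeneration} if $\init_\omega(\MI)=\MI_\Lambda$, where initial forms collect the terms of least weight.

Grade $\CC[p_I]$ by $\NN^K$ according to the sizes $|I|$. Both $\MI$ and $\MI_\Lambda$ are homogeneous, because the degree of a monomial in the $p_I$ can be recovered from the degrees of its image in the rows of $X$. Put $h(d)=\dim(\CC[p_I]/\MI)_d$.

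\begin{lemma}\label{lem:count}
For every coherent matching field $\Lambda$ and every $d\in\NN^K$, we have $|C_\Lambda(d)|\le h(d)$. Equality holds for all $d$ if and only if $\Lambda$ gives rise to a toric degeneration. It holds for $\Lambda=B^{w_0}$.
\end{lemma}

\begin{proof}
Let $g\in\MI$ be nonzero and let $t$ be the weight of $\init_\omega(g)$. The part of weight $t$ in $\phi(g)=0$ is $\phi_\Lambda(\init_\omega(g))$. Hence $\init_\omega(\MI)\subseteq\MI_\Lambda$. In degree $d$, the first ideal has codimension $h(d)$, since passing to an initial ideal preserves the Hilbert function. The second has codimension $|C_\Lambda(d)|$, since the image of $\phi_\Lambda$ in this degree is spanned by the monomials with exponents in $C_\Lambda(d)$. This proves the first two claims.

By the classical straightening law, the image of $\phi$ in degree $d$ is spanned by the products of minors indexed by semistandard Young tableaux with entries in $[n]$ and with $d_k$ columns of length $k$ \cite[Chapter~14]{MS}. These are $w_0$-tableaux, and they have distinct contents because their rows are weakly increasing. So $h(d)\le|C_{w_0}(d)|$.
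\end{proof}

\section{Mutations of matching field polytopes}\label{sec:mut}

Here, we sort the word $u^\sigma$ by adjacent transpositions and show that each step gives an injection of contents. We first recall the notion of mutation used in \cite{CHM,CMZ}.

\begin{definition}
Let $w\in\ZZ^{(n-1)\times n}$ be primitive and let $F\subseteq w^\perp$ be a lattice polytope in the dual space. The associated \emph{tropical map} is
\[
\varphi_{w,F}(y)=y-\min\{\langle y,z\rangle\mid z\in F\}\,w .
\]
If it sends a lattice polytope $\MP$ to a convex set, that set is a \emph{combinatorial mutation} of $\MP$. Polytopes joined by a sequence of such steps are \emph{combinatorial mutation equivalent}.
\end{definition}

Since $F\subseteq w^\perp$, the map $\varphi_{-w,F}$ is inverse to $\varphi_{w,F}$. So a tropical map is a homeomorphism of $\RR^{(n-1)\times n}$. It permutes the lattice points and commutes with multiplication by positive scalars.

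\subsection{Sorting pattern-avoiding permutations}

Call an ordering of $[n]$ \emph{triangular} if each of its letters is at least one of the following:
\begin{itemize}
\item[(i)] larger than all letters to its left;
\item[(ii)] smaller than all letters to its left;
\item[(iii)] smaller than all letters to its right.
\end{itemize}
Such words form a known subclass of the square permutations, for which see \cite{DP}.

\begin{lemma}\label{lem:patterns}
If $\sigma$ avoids $4123$, $3124$, $1423$ and $1324$, then $u^\sigma$ is triangular.
\end{lemma}

\begin{proof}
A letter $r$ with none of the three properties has letters $s>r$ and $p<r$ to its left and a letter $q<r$ to its right. Then $p,q<r<s$ and $\sigma(q)<\sigma(r)<\min(\sigma(p),\sigma(s))$. In these four positions, $\sigma$ has the pattern $3124$ or $4123$ if $p<q$, and the pattern $1324$ or $1423$ if $q<p$.
\end{proof}

\begin{setup}\label{setup}
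Suppose that $u^\sigma$ is triangular and not increasing. Let $\mu>\lambda$ be the adjacent letters at its first descent. Define the subwords $\alpha,\beta$ and the permutation $\tau$ by
\[
u^\sigma=\alpha\,\mu\,\lambda\,\beta
\qquad\text{and}\qquad
u^\tau=\alpha\,\lambda\,\mu\,\beta .
\]
The word $u^\tau$ has one inversion fewer than $u^\sigma$.
\end{setup}

\begin{lemma}\label{lem:sort}
In Setup~\ref{setup}, the word $u^\tau$ is triangular. Moreover, $a<\mu$ for all $a\in\alpha$, and $\lambda<\max(a,b)$ for all $a\in\alpha$ and $b\in\beta$.
\end{lemma}

\begin{proof}
The word $\alpha\mu$ is increasing, so $\mu$ satisfies (i) in $u^\sigma$. The letter $\lambda$ fails (i), so it satisfies (ii) or (iii). This gives the inequalities. Since $\lambda<\mu$, both letters keep these properties in $u^\tau$. Every other letter has the same letters on each side as before.
\end{proof}

\subsection{The exchange of top entries}

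In Setup~\ref{setup}, define a primitive vector $w$ and an integral linear form $f$ by
\[
w=e_{1,\mu}+e_{2,\lambda}-e_{1,\lambda}-e_{2,\mu}
\qquad\text{and}\qquad
f(y)=\sum_{j\in\alpha}y_{1,j}-\sum_{j\notin\beta}y_{2,j}.
\]
We have $f(w)=0$, so
\[
\varphi(y)=y-\min(0,f(y))\,w
\]
is the tropical map with $F=\conv\{0,f\}$. It is the inverse of the map used in \cite{CMZ}.

\begin{prop}\label{prop:injection}
In Setup~\ref{setup}, we have $\varphi(C_\tau(d))\subseteq C_\sigma(d)$ for every $d\in\NN^K$.
\end{prop}

\begin{proof}
Let $c$ be a $\tau$-column. If $c_2$ is present, then it follows $c_1$ in $\alpha\lambda\mu\beta$. Therefore
\[
f(v(c))=
\begin{cases}
-1&\text{if }(c_1,c_2)=(\lambda,\mu),\\
\phantom{-}1&\text{if }c_1\in\alpha\text{, and }c_2\text{ lies in }\beta\text{ or is absent},\\
\phantom{-}0&\text{otherwise.}
\end{cases}
\]
Call $c$ \emph{negative}, \emph{positive} or \emph{neutral} accordingly. Given a negative and a positive column, exchange their top entries and leave all other entries in place:
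\begin{equation}\label{eq:exchange}
(\lambda,\mu,\dots),\ (a,b,\dots)\quad\longmapsto\quad(a,\mu,\dots),\ (\lambda,b,\dots).
\end{equation}
The results are $\tau$-columns. Indeed, $a$ precedes $\mu$ and $\lambda$ precedes $b$ in $u^\tau$, while Lemma~\ref{lem:sort} gives
\[
\max(a,\mu)=\max(\lambda,\mu)\qquad\text{and}\qquad\max(\lambda,b)\le\max(a,b).
\]
If $b$ is absent, there is nothing to check for the column $(\lambda)$. Both new columns are neutral, and the exchange preserves degree and content.

Now let $y\in C_\tau(d)$. Choose a $\tau$-tableau of degree $d$ and content $y$ whose number $r$ of negative columns is as small as possible. If $r=0$, then $f(y)\ge0$. If $r>0$, then by \eqref{eq:exchange} there is no positive column, so $f(y)=-r$. Either way $\varphi(y)=y+rw$. Replace each negative column $(\lambda,\mu,\dots)$ by the $\sigma$-column $(\mu,\lambda,\dots)$. Each replacement adds $w$ to the content, and all other columns are already $\sigma$-columns. We obtain a $\sigma$-tableau of degree $d$ and content $\varphi(y)$.
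\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:main}}]
By Lemmas~\ref{lem:count} and~\ref{lem:patterns}, it is enough to show the following whenever $u^\sigma$ is triangular: $|C_\sigma(d)|=h(d)$ for all $d$, and $\MP_\sigma$ is mutation equivalent to $\MP_{w_0}$. We use induction on the number of inversions of $u^\sigma$. If there are none, then $\sigma=w_0$ and Lemma~\ref{lem:count} applies.

Otherwise, take $\tau$ as in Setup~\ref{setup}. By Lemma~\ref{lem:sort}, the induction hypothesis applies to $\tau$. Since $\varphi$ is injective, Proposition~\ref{prop:injection} and Lemma~\ref{lem:count} give
\[
h(d)=|C_\tau(d)|\le|C_\sigma(d)|\le h(d).
\]
Hence $|C_\sigma(d)|=h(d)$ and $\varphi(C_\tau(d))=C_\sigma(d)$ for all $d$. As $\varphi$ is a homeomorphism that commutes with positive scalars, \eqref{eq:closure} gives $\varphi(\MP_\tau)=\MP_\sigma$. This set is convex, so it is a combinatorial mutation of $\MP_\tau$, and the induction is complete.
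\end{proof}

\begin{example}
Let $n=6$, $K=\{2,3\}$ and $\sigma=643251$. Then $u^\sigma=152346$ and $u^\tau=125346$, so $\alpha=1$, $\lambda=2$, $\mu=5$ and $\beta=346$. On one $\tau$-tableau, the two steps in the proof of Proposition~\ref{prop:injection} are
\[
\begin{matrix}2&1&2\\5&3&5\\6&4&\end{matrix}
\quad\longmapsto\quad
\begin{matrix}1&2&2\\5&3&5\\6&4&\end{matrix}
\quad\longmapsto\quad
\begin{matrix}1&2&5\\5&3&2\\6&4&\end{matrix}\ .
\]
The direction from $\tau$ to $\sigma$ matters. Exchanging the top entries of the $\sigma$-columns $(5,2,6)$ and $(1,3,4)$ would produce $(5,3,4)$, which is not a $\sigma$-column.
\end{example}

\section{Arbitrary coherent matching fields}\label{sec:general}

In this section, we prove Theorem~\ref{thm:criterion} and then exhibit a matching field polytope that is not normal. The proof compares rates of growth, in the spirit of the degree comparison in \cite[Theorem~1]{CHM}. Besides Ehrhart's theorem, it uses two known facts.

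\begin{itemize}
\item \emph{Linkage.} If $c\ne c'$ are columns of equal length of a coherent matching field, then for some $i$ with $c_i\neq c'_i$, replacing $c_i$ by $c_i'$ in $c$ gives another column. See \cite[Section~2]{SZ} and \cite{BZ}, and \cite[Lemma~3.4]{LS} for this formulation.
\item \emph{SAGBI degeneration.} If a graded subalgebra $\mathcal A$ of a polynomial ring has a finitely generated initial algebra $\init(\mathcal A)$ for some term order, then there is a flat family over $\mathbb A^1$ with fiber $\Proj\init(\mathcal A)$ over $0$ and all other fibers isomorphic to $\Proj\mathcal A$. See \cite[Section~2]{CHV} and \cite{And}.
\end{itemize}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:criterion}}]
Let $\mathcal A_m$ be the image of $\phi$ in degree $m\one$, so that $\Fl(K;n)=\Proj\bigoplus_m\mathcal A_m$. Let $M$ induce $\Lambda$, and fix a term order that, among monomials of equal degree, prefers those of lower $M$-weight. Let $\Gamma_m$ be the set of exponents of the initial terms of nonzero elements of $\mathcal A_m$. Put
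\[
C_m=C_\Lambda(m\one),\qquad E_m=m\MP_\Lambda\cap\ZZ^{(n-1)\times n},\qquad D=\dim\MP_\Lambda\ge1 .
\]
The unions $\Gamma$, $C$ and $E$ over all $m\in\NN$ are semigroups, $C$ is generated by $C_1$, and $C_m\subseteq\Gamma_m\cap E_m$. We will show that $\Gamma=E$. The initial algebra is then $\CC[E]$, which is finitely generated by Gordan's lemma. Its $\Proj$ is the normal toric variety of $\MP_\Lambda$, so the theorem follows by SAGBI degeneration.

\medskip\noindent\textbf{Step 1.} We show that $|E_m|=|\Gamma_m|$. A point $y\in m\MP_{w_0}$ is nonnegative, has the row sums of a content of degree $m\one$, and satisfies $\sum_{j\le t}y_{i+1,j}\le\sum_{j<t}y_{i,j}$ for all $i,t$, since each increasing column satisfies these inequalities. If $y$ is integral, these conditions say that it is the content of a semistandard tableau. By Lemma~\ref{lem:count}, $m\MP_{w_0}$ therefore has $h(m\one)$ lattice points. Tropical maps permute the lattice and commute with dilation, so $|E_m|=h(m\one)=\dim\mathcal A_m=|\Gamma_m|$.

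\medskip\noindent\textbf{Step 2.} We show that $|\Gamma_m\setminus C_m|=O(m^{D-1})$. Let $L\subseteq C-C$ be the group generated by the differences $v(c)-v(c')$ of $\Lambda$-columns of equal length. By repeated use of linkage, $L$ is generated by vectors of the form $e_{i,a}-e_{i,b}$. View these as the edges of a graph on the coordinates. Then $L$ consists of the integer vectors with sum zero on each component, so it contains every integer point of its real span. The difference of a point of $E_m$ and a point of $C_m$ lies in this span. Hence $E\subseteq C-C$.

Write a point of $E$ as a nonnegative real combination of $C_1$ and take fractional parts of the coefficients. This shows that $E$ is a finite union of translates $y_i+C$ with $y_i\in E$. Choose $s_i\in C$ with $s_i+y_i\in C$, and let $s=\sum_i s_i$, say $s\in C_{m_0}$. Then $s+E\subseteq C$. For $m\ge m_0$, Step~1 now gives
\[
|\Gamma_m\setminus C_m|\le|E_m|-|E_{m-m_0}|=O(m^{D-1}),
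\]
because $|E_m|$ is a polynomial in $m$ of degree $D$.

\medskip\noindent\textbf{Step 3.} Suppose that $\gamma\in\Gamma_r\setminus E_r$. Its row sums are those of the points of $r\MP_\Lambda$, so $\gamma$ lies outside the $(D+1)$-dimensional cone spanned by $C_1$. Choose a linear form that is negative at $\gamma$, nonnegative on the cone and zero on one of its facets. If $\gamma$ is outside the linear span of the cone, we take a form that vanishes on the whole cone. The facet contains linearly independent points $z_1,\dots,z_D\in C_1$. The points
\[
j\gamma+j_1z_1+\dots+j_Dz_D,\qquad j,j_1,\dots,j_D\in\NN,\quad j\ge1,\quad jr+j_1+\dots+j_D=m,
\]
are distinct and lie in $\Gamma_m\setminus C_m$. Their number grows like a positive multiple of $m^D$, contradicting Step~2. So $\Gamma_m\subseteq E_m$ for all $m$, and Step~1 gives equality.
\end{proof}

For the permutations in Theorem~\ref{thm:main}, we have $|C_m|=h(m\one)$. Step~1 then gives $C_m=E_m$, so $\MP_\sigma$ is normal. The next example shows that coherence alone is not enough. It realizes a non-normal stable set polytope, of a type found in \cite{MOS}, as a face of a matching field polytope.

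\begin{example}\label{ex:nonnormal}
Let $G$ be the graph on $[10]$ formed by two disjoint $5$-cycles and all edges between them. Its chromatic number is $6$. For $\Gr(10,20)$, define the ten relevant rows of a weight matrix by
\[
M_{i,i}=M_{i,10+i}=0,\qquad M_{i,j}=-1\text{ if $\{i,j\}$ is an edge of $G$},\qquad M_{i,j}=10\text{ otherwise.}
\]
Let $\Lambda$ be induced by a small generic perturbation of $M$. For $U\subseteq[10]$, let $c^U$ be the sequence with $i$th entry $i$ if $i\in U$, and $10+i$ otherwise. It has $M$-weight $0$. If $U$ contains an edge, transposing its ends gives weight $-2$. If $U$ is stable, every other ordering uses an entry $10$ of $M$ and so has weight at least $1$. Indeed, otherwise every displaced entry would lie in $U$ and move along an edge to the position of another displaced entry. Thus $c^U$ is a $\Lambda$-column exactly when $U$ is stable.

The graph $G$ has ten stable pairs, and each vertex lies in two of them. Hence
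\[
y=\sum_{i=1}^{10}(e_{i,i}+4e_{i,10+i})
=\frac12\sum_{U\text{ a stable pair}}v(c^U)
=\sum_{i=1}^{10}v(c^{\{i\}})-5\,v(c^\varnothing)
\]
lies in $5\MP_\Lambda$ and in the lattice generated by the vertices. Since $\MP_\Lambda$ is a $0/1$ polytope, its only lattice points are the vectors $v(c)$. If $y$ were a sum of five of them, its support would force each to be $v(c^U)$ for a stable set $U$. These five sets would partition $[10]$, giving a $5$-colouring of $G$. So $\MP_\Lambda$ is not normal.
\end{example}

\end{document}
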